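\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title[Degrees of eventual paracanonical maps]{The degrees and the monodromy of eventual paracanonical maps}
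\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension with $\chi(K_X)>0$. We determine, in every dimension, all the degrees that the eventual paracanonical map of $X$ can have: an integer $2^r\prod p_i^{e_i}$, with $p_i$ distinct odd primes and $e_i>0$, occurs in dimension $n\ge 2$ if and only if $r+\sum(1+e_i(p_i-1))\le n$.\par
We also show that this map is a composition of maps with affine monodromy, that every primitive affine group occurs, and that when the map is Galois its group is nilpotent.
\end{abstract}

\maketitle

\section{Introduction}
Consider a smooth complex projective variety $X$ of dimension $n$ and maximal Albanese dimension, with $\chi(K_X)>0$. Barja, Pardini and Stoppino (\cite{BPS1}, \cite{BPS2}) attach to $X$ a generically finite map $\varphi\colon X\to Z$, the {\em eventual paracanonical map}, which describes the general paracanonical system on large abelian \'etale covers of $X$. Its degree is denoted by $m_X$. They prove in \cite[Thm.~3.1]{BPS2} that, for $Z$ smooth, either (a) $\chi(K_Z)=\chi(K_X)$, or (b) $\chi(K_Z)=0$ and the Albanese image of $X$ is ruled by tori. They also show that $m_X\le 4$ for surfaces, give examples with $m_X=2^n$, and ask whether case (a) occurs with $m_X>1$ and whether $m_X$ is bounded in each dimension. Jiang \cite{Jiang} studied these questions for $n\le 3$. He proved that case (a) forces $m_X=1$ for surfaces, and that for threefolds $m_X\le 8$, with $m_X\le 4$ in case (a).

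Here we find the exact set of values of $m_X$ in every dimension. Writing $v_p$ for the $p$-adic valuation, set
\begin{equation}\label{eq:nu}
\nu(m):=v_2(m)+\sum_{p\mid m,\ p>2}\bigl(1+(p-1)v_p(m)\bigr).
\end{equation}
Our main result (Theorem \ref{thm:main}) sharpens both alternatives of \cite[Thm.~3.1]{BPS2}. The Albanese image is always ruled by translates of an abelian variety with at least $\nu(m_X)$ simple factors, and with at least $\nu(m_X)+2$ in case (a) if $m_X$ is even. Together with our examples, this shows that {\em an integer $m$ is an eventual paracanonical degree in dimension $n\ge 2$ if and only if $\nu(m)\le n$} (Corollary \ref{cor:degrees}). For instance, an odd prime $p$ can divide $m_X$ exactly when $p\le n$, and the degree $15$ first appears in dimension $8$. We also determine the degrees of case (b), and those of case (a) that are not divisible by $8$. For multiples of $8$ we have only upper and lower bounds for the first dimension in which case (a) occurs.

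Section \ref{sec:prelim} contains the results that we quote. In \S\ref{sec:fibres} we compute the fibres of $\varphi$ from the monodromy of the Albanese map; the idea of using the Chen--Jiang decomposition to study $\varphi$ comes from \cite{Jiang}. This leads to a problem on permutation modules, treated in \S\ref{sec:perm} by a reduction to nilpotent groups and a refinement of a cyclotomic argument of Lettl and Sun \cite{LS}. The main theorem is proved in \S\ref{sec:degree}. In \S\ref{sec:mono} we show that $\varphi$ is a composition of maps with affine monodromy, and that if it is Galois then its group is nilpotent.

In \S\ref{sec:ex} we realize all the admissible degrees and all the primitive affine groups, and we exhibit a non-abelian Galois group. Two open questions close the paper.
\bigskip

{\bf Conventions:} The ground field is $\C$. Maps may be rational, and varieties defined only up to birational isomorphism are taken smooth and projective.\par
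The {\em monodromy group} of a dominant generically finite map is the group of its Galois closure, acting on a general fibre. A primitive permutation group is {\em affine} if it is of the form $\F_p^e\rtimes G_0$ acting on $\F_p^e$, with $G_0\subset \GL_e(\F_p)$ irreducible; equivalently, if it has a non-trivial abelian normal subgroup.\par
For a finite $G$-set $\Omega$, we denote by $\C^\Omega$ the module of functions on $\Omega$ and by $\delta_x$ the characteristic function of $x$, so that $g\delta_x=\delta_{gx}$. We write $\langle u,w\rangle=\sum_x u(x)w(x)$.

\section{Preliminaries}\label{sec:prelim}
We begin with the notation and the known results that we need.
\medskip

Let $X$ be a smooth projective $n$-dimensional variety of maximal Albanese dimension, with Albanese map $a\colon X\to A$, and put $V:=a(X)$. Let $T\subset A$ be the largest abelian subvariety such that $V+T=V$, and let $t$ be the number of simple isogeny factors of $T$, counted with multiplicity. Thus $t\le \dim T\le n$. We denote by $\mu_d$ the multiplication by $d$ on $A$ and by $a_d\colon X^{(d)}\to A$ the base change of $a$ by $\mu_d$.

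If $U$ is smooth and projective and $f\colon U\to A$ is generically finite onto its image, then $h^0(K_U\otimes f^*\alpha)=\chi(K_U)$ for general $\alpha\in\Pic^0(A)$, by generic vanishing \cite{GL}.

\begin{thm}[{\cite{BPS1}, see \cite[Thm.~2.2]{BPS2}}]\label{thm:eventual}
If $\chi(K_X)>0$, then $a$ factors through a dominant generically finite map $\varphi\colon X\to Z$, birationally unique, with the following property. For $d$ large and divisible enough and $\alpha\in \Pic^0(A)$ general, the map defined by $|K_{X^{(d)}}\otimes a_d^*\alpha|$ is birationally equivalent to the base change of $\varphi$ by $\mu_d$.
\end{thm}

A coherent sheaf $\cM$ on $A$ is {\em M-regular} if for every $i>0$ the locus $\{\alpha : H^i(\cM\otimes\alpha)\neq 0\}$ has codimension $>i$ in $\Pic^0(A)$. This property passes to direct summands.

\begin{thm}[{\cite[Prop.~2.13]{PP}, \cite[Prop.~3.1]{De}}]\label{thm:gg}
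If $\cM$ is M-regular and $d$ is divisible enough, then $\mu_d^*\cM\otimes\alpha$ is globally generated for every $\alpha\in\Pic^0(A)$. In particular, if $\cM\ne0$ then $h^0(\cM\otimes\alpha)>0$ for general $\alpha$.
\end{thm}

\begin{thm}[{\cite[Thm.~1.1]{CJ}}]\label{thm:CJ}
For $f\colon U\to A$ as above, there is a finite decomposition
$$f_*\omega_U=\cM\oplus\bigoplus_j (\pi_j^*\mathcal G_j\otimes\beta_j),$$
where $\pi_j\colon A\to A/B_j$ is the quotient by an abelian subvariety $B_j\neq 0$, the sheaves $\cM$ and $\mathcal G_j$ are M-regular (possibly $\cM=0$), and $\beta_j\in\Pic^0(A)$ is torsion.
\end{thm}

\section{The fibres of the eventual paracanonical map}\label{sec:fibres}
In the notation of \S\ref{sec:prelim}, let $\wh a\colon \wh X\to V$ be the Galois closure of $X\to V$. We choose $\wh X$ so that the Galois group $G$ acts on it biregularly. Let $G_X\subset G$ be the subgroup corresponding to $X$ and set $\Omega:=G/G_X$. Given a general point $\wh x\in\wh X$, we identify $\Omega$ with a fibre of $a$ by sending $gG_X$ to the image of $g^{-1}\wh x$.

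Let $\cD$ be the set of prime divisors of $V$ that are not $T$-invariant. For $D\in \cD$, let $T_D\subsetneq T$ be the largest abelian subvariety of $T$ that preserves $D$. Let $N_D\subset G$ be the subgroup generated by the inertia groups over $D$, that is, by the elements fixing pointwise some prime divisor of $\wh X$ that maps onto $D$. It is a normal subgroup.

\begin{defn}
A family $D_1,\dots,D_k\in\cD$ is {\em spanning} if $T\cap T_{D_1}\cap\dots\cap T_{D_k}$ is finite (we allow $k=0$). An irreducible representation of $G$ is {\em positive} if there is a spanning family such that each $N_{D_i}$ acts non-trivially on it. We denote by $W\subset\C^\Omega$ the sum of the positive irreducible submodules.
\end{defn}

\begin{rem}\label{rem:span}
A proper abelian subvariety of an abelian variety has fewer simple factors. Choosing divisors one at a time, we see that every spanning family has a spanning subfamily with at most $t$ members. In the same way, any $D\in\cD$ can be completed to a spanning family by at most $t-1$ members of a given spanning family.
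\end{rem}

Write $\wh a_*\omega_{\wh X}=\bigoplus_\rho\rho\otimes\cF_\rho$, where $\rho$ runs over the irreducible representations of $G$. The sheaf $\cF_\rho$ is torsion free of rank $\dim\rho$ on $V$. If $G'\subset G$ is a subgroup and $U$ is a smooth model of $\wh X/G'$, the direct image of $\omega_U$ on $A$ is the invariant part $\bigoplus_\rho\rho^{G'}\otimes\cF_\rho$.

The next lemma is in the spirit of \cite[Thm.~3]{EL}, and of the description of perverse sheaves with zero Euler characteristic in \cite{KW} and \cite{Sch}.

\begin{lem}\label{lem:positive}
If $\rho$ is positive, then $\cF_\rho$ is M-regular. Otherwise $H^0(\cF_\rho\otimes\alpha)=0$ for general $\alpha\in\Pic^0(A)$.
\end{lem}
\begin{proof}
Suppose that $\rho$ is not positive. Then some abelian subvariety $0\neq B\subset T$ preserves every $D\in\cD$ with $\rho(N_D)\ne 1$. Consider the normalization of $V$ in the function field of $\wh X/\ker\rho$. Its branch divisor and the singular locus of $V$ are $B$-invariant, so by purity it is \'etale over a smooth $B$-invariant dense open set $V_0\subset V$. Let $U$ be a resolution that is an isomorphism over $V_0$. The preimage of $V_0$ in $U$ is covered by \'etale covers of translates of $B$, along which $K_U$ is trivial. If $\alpha|_B$ is not torsion, every section of $K_U\otimes\alpha$ vanishes on these subvarieties, hence is zero. So $H^0(\cF_\rho\otimes\alpha)=0$ for such $\alpha$, and for general $\alpha$ by semicontinuity.
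\smallskip

Now let $\rho$ be positive. Apply Theorem \ref{thm:CJ} to $\wh a$, and let $\mathcal E=\pi^*\mathcal G\otimes\beta$ be a non-zero summand with $\pi\colon A\to A/B$ and $B\ne0$. It suffices to prove that $\Hom(\cF_\rho,\mathcal E)=0$ for all such $\mathcal E$, since then $\cF_\rho$ is a direct summand of $\cM$.

The sheaf $\mathcal E$ is torsion free on $V$ and has $B$-invariant support, so $B\subset T$. Let $B'$ be a general fibre of $V\to V/B$, let $F:=\wh a^{-1}(B')$ and let $f\colon F\to B'$ be the induced map. Then $F$ is smooth, possibly disconnected, and $f$ is generically finite on each component. The sheaf $\mathcal E|_{B'}$ is a sum of copies of $\beta|_{B'}$, and by generic base change $(\wh a_*\omega_{\wh X})|_{B'}\cong f_*\omega_F$ as $G$-sheaves. Serre duality and Grauert--Riemenschneider vanishing give isomorphisms of $G$-modules
\begin{equation}\label{eq:serre}
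\Hom(f_*\omega_F,\beta|_{B'})\cong H^{\dim B}(F,\omega_F\otimes f^*\beta^{-1})^*\cong H^0(F,f^*\beta).
\end{equation}
Since $\rho$ is positive, there are $D\in\cD$ with $B\not\subset T_D$, a prime divisor $\wh D$ over $D$, and $g\in G$ fixing $\wh D$ pointwise with $\rho(g)\neq1$. As $D+B=V$, the divisor $\wh D$ maps onto $V/B$, hence onto the Stein factorization of $\wh X\to V/B$. So $g$ has a fixed point on every component of $F$. A section of the torsion bundle $f^*\beta$ on a component is determined by its value at one point, hence $g$ acts trivially on \eqref{eq:serre}. It follows that $\Hom(\cF_\rho|_{B'},\beta|_{B'})=0$. Thus every homomorphism $\cF_\rho\to\mathcal E$ vanishes at a general point of $V$, and so it is zero.
\end{proof}

By Lemma \ref{lem:positive} and Theorem \ref{thm:gg}, there are integers $h_\rho>0$ such that for every subgroup $G'\subset G$ and every smooth model $U$ of $\wh X/G'$ one has
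\begin{equation}\label{eq:chi}
\chi(K_U)=\sum_{\rho\ \rm positive}h_\rho\dim\rho^{G'}.
\end{equation}
Note that $\dim\rho^{G'}$ is the multiplicity of $\rho$ in $\C^{G/G'}$. In particular $\chi(K_X)>0$ if and only if $W\neq0$. We assume this from now on, and we denote by $\epsilon_x\in W^*$ the evaluation at $x\in\Omega$. By transitivity all the $\epsilon_x$ are non-zero.

\begin{prop}\label{prop:fibres}
Two points $x,y\in\Omega$ have the same image under $\varphi$ if and only if $\epsilon_x=\pm\epsilon_y$. The relation $\epsilon_x=\epsilon_y$ defines a factorization $X\to Y\to Z$ of $\varphi$ with $\chi(K_Y)=\chi(K_X)$. Either $Y\to Z$ is birational, or it has degree $2$ and $\chi(K_Z)=0$.
\end{prop}
\begin{proof}
Write $a_*\omega_X=\cF\oplus\cF'$, where $\cF$ collects the terms with $\rho$ positive. Over a general point of $V$, the choice of a local generator of $\omega_V$ identifies the fibre of $a_*\omega_X$ with $\C^\Omega$, and the fibre of $\rho^{G_X}\otimes\cF_\rho$ with the isotypic component of $\rho^*$. Positivity depends only on $\ker\rho$, so the fibre of $\cF$ is $W$. For the same reason, $W$ is defined over $\Q$.

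Take $d$ large and divisible and $\alpha$ general. We have $(a_d)_*\omega_{X^{(d)}}=\mu_d^*\cF\oplus\mu_d^*\cF'$. By Lemma \ref{lem:positive} and Theorem \ref{thm:gg}, the sheaf $\mu_d^*\cF\otimes\alpha$ is globally generated, while
$$H^0(\mu_d^*\cF'\otimes\alpha)=\bigoplus_{\mu_d^*\alpha'=\alpha}H^0(\cF'\otimes\alpha')=0.$$
So the restriction of $H^0(K_{X^{(d)}}\otimes a_d^*\alpha)$ to a general fibre of $a_d$ is $W$. By Theorem \ref{thm:eventual}, $\varphi(x)=\varphi(y)$ if and only if $\epsilon_y=c\,\epsilon_x$ for some $c\in\C^*$. Such a $c$ is rational. It is also an eigenvalue on $W^*$ of any $g\in G$ with $gx=y$, hence $c=\pm1$.

Let $x$ be the base point of $\Omega$, and let $G_Y\subset G_Z$ be the stabilizers of $\epsilon_x$ and of $\{\pm\epsilon_x\}$. Then $Z$ is a model of $\wh X/G_Z$, and we let $Y$ be a model of $\wh X/G_Y$. Since $W\subset\C^{G/G_Y}$, formula \eqref{eq:chi} gives $\chi(K_Y)=\chi(K_X)$. If $G_Y\ne G_Z$, then the index is $2$ and $W\cap\C^{G/G_Z}=0$, so \eqref{eq:chi} gives $\chi(K_Z)=0$.
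\end{proof}

\section{Permutation modules}\label{sec:perm}
In this section $G$ is any finite group, $\Omega$ is a transitive $G$-set and $N_\bullet=(N_1,\dots,N_k)$ is a sequence of normal subgroups. We denote by $W(N_\bullet)\subset\C^\Omega$ the sum of the irreducible submodules on which no $N_i$ acts trivially. It is the common kernel of the central elements $\sum_{g\in N_i}g$ of $\C[G]$. Hence
\begin{equation}\label{eq:u}
u:=(1-g_1)\cdots(1-g_k)\delta_x\in W(N_\bullet)
\end{equation}
for all $g_i\in N_i$ and $x\in\Omega$, and the same holds with the factors in any order.

We first show that the $g_i$ can be chosen in a nilpotent group.

\begin{lem}\label{lem:nilp}
Let $\rho\subset W(N_\bullet)$ be an irreducible submodule. For each $i$, let $L_i\subset\rho(N_i)$ be a minimal normal subgroup of $\rho(G)$ and let $p_i$ be the largest prime factor of $|L_i|$. Then there exist $p_i$-elements $g_i\in N_i$ generating a nilpotent group $\Gamma$, a character $\psi\colon\Gamma\to\C^*$ with $\psi(g_i)\neq1$ for all $i$, and $0\ne\theta\in\rho$ such that
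$$\theta(\gamma y)=\psi(\gamma)\theta(y)\quad\text{for all }\gamma\in\Gamma,\ y\in\Omega.$$
\end{lem}
\begin{proof}
The distinct groups among the $L_i$ commute. Each $L_i$ is generated by its elements of order $p_i$ and has no non-zero invariant vector in $\rho$. We treat these groups one at a time, keeping a non-zero subspace of $\rho$ that is stable under those not yet treated. When we reach $L_i$, we pick in it an element of order $p_i$ acting non-trivially on the subspace, and we pass to an eigenspace with eigenvalue $\ne1$. Let $\theta\ne0$ be a vector of the last subspace. Let $G_\theta$ be the stabilizer of the line $\C\theta$ and define $\psi$ on $G_\theta$ by $\gamma^{-1}\theta=\psi(\gamma)\theta$.

By construction, $p_i$ divides $|\psi(G_\theta\cap N_i)|$ for every $i$. Let $\Gamma_1\subset G_\theta$ be a minimal subgroup with this property, and let $P$ be a Sylow subgroup of $\Gamma_1$. The groups $M_i:=\Gamma_1\cap N_i$ and $M_i':=M_i\cap\ker\psi$ are normal in $\Gamma_1$, and $[M_i,\Gamma_1]\subset M_i'$. So for $g\in M_i$ both $P$ and $gPg^{-1}$ are Sylow subgroups of $M_i'P$. Hence there is $g'\in M_i'$ such that $g'g$ normalizes $P$. Since $\psi(g'g)=\psi(g)$, the normalizer of $P$ in $\Gamma_1$ still has the property, and so it equals $\Gamma_1$. Thus $\Gamma_1$ is nilpotent. It remains to choose a $p_i$-element $g_i\in M_i$ with $\psi(g_i)\ne1$.
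\end{proof}

Set
$$\lambda(m):=\sum_{p\mid m}\bigl(1+(p-1)v_p(m)\bigr).$$
Thus $\lambda(m)=\nu(m)$ for $m$ odd and $\lambda(m)=\nu(m)+1$ for $m$ even. Moreover $\lambda(m')>\lambda(m)$ whenever $m'$ is a proper multiple of $m$. The divisibility argument below is modelled on the proof of \cite[Thm.~1.3]{LS}, which concerns abelian groups and the function $\sum_p(p-1)v_p(m)$.

\begin{lem}\label{lem:val}
Let $\Gamma$ be a finite nilpotent group acting transitively on a set $\Xi$ and preserving a partition into blocks of size $m$. Let $x\in\Xi$ and let $\psi\colon\Gamma\to\C^*$ be a character that is trivial on the stabilizer of the block of $x$. Let $g_1,\dots,g_k\in\Gamma$ be elements of prime power order with $\psi(g_i)\ne1$, and let $k_p$ be the number of $p$-elements among them. Assume that, for every order of the factors, $u=\prod_i(1-g_i)\delta_x$ is constant on each block. Then:
\begin{itemize}
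\item[(i)] $k_p\ge1+(p-1)v_p(m)$ for every prime $p\mid m$; in particular $k\ge\lambda(m)$;
\item[(ii)] if the $g_i$ generate $\Gamma$, $m$ is even and $k_2=1+v_2(m)$, then the number of blocks is congruent to $2$ modulo $4$.
\end{itemize}
\end{lem}
\begin{proof}
Every subgroup of $\Gamma$ is the product of its Sylow subgroups. So $\Xi=\prod_p\Xi_p$, where $\Xi_p$ is the orbit of $x$ under the Sylow $p$-subgroup, and the blocks are products of blocks of size $p^{v_p(m)}$. Likewise $u=\bigotimes_pu_p$, where $u_p=\prod_{i\in I_p}(1-g_i)\delta_x$ and $I_p$ indexes the $p$-elements. We regard $\psi$ as the function $\gamma x\mapsto\psi(\gamma)$, which is constant on blocks. Since
$$\langle u_p,\psi\rangle=\prod_{i\in I_p}(1-\psi(g_i))\ne0,$$
no $u_p$ is zero. Hence each $u_p$ is constant on the blocks of $\Xi_p$.
\smallskip

(i) Let $p\mid m$. Then $\delta_x$ is not constant on the blocks of $\Xi_p$, so $I_p\neq\emptyset$ and the values of $u_p$ add up to zero. Summing over the blocks $\Delta$ of $\Xi_p$, we get
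\begin{equation}\label{eq:val}
\prod_{i\in I_p}(1-\psi(g_i))=p^{v_p(m)}\sum_\Delta u_p(\Delta)\bigl(\psi(\Delta)-1\bigr),
\end{equation}
with $u_p(\Delta)\in\Z$. Extend $v_p$ to $\overline\Q$. A root of unity $\zeta\ne1$ of $p$-power order satisfies $0<v_p(1-\zeta)\le1/(p-1)$. So the left side of \eqref{eq:val} has valuation at most $k_p/(p-1)$, and the right side has valuation strictly greater than $v_p(m)$. This proves (i).
\smallskip

(ii) Put $r=v_2(m)$. Expanding the product, $u_2$ is a sum of $2^r$ terms of the form $\delta_y$ and $2^r$ terms of the form $-\delta_y$. It is positive on some block $\Delta$ and negative on some block $\Delta'$, and both have $2^r$ elements. Hence all the subproducts of even length send $x$ into $\Delta$, and all those of odd length send it into $\Delta'$. In particular $x\in\Delta$ and $g_i\Delta=\Delta'$ for $i\in I_2$. Varying the order of the factors, we also get $g_ig_j\Delta=\Delta$ for all $i\neq j$ in $I_2$. Since $k_2\ge2$, every $g_i$ with $i\in I_2$ exchanges $\Delta$ and $\Delta'$. So $\Xi_2$ has exactly two blocks.
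\end{proof}

\begin{cor}\label{cor:perm}
Assume that $W(N_\bullet)\ne0$ and that its elements are constant on the blocks of a $G$-invariant partition of $\Omega$, with blocks of size $m$. Take $\rho,g_i,\Gamma,\psi,\theta$ as in Lemma \ref{lem:nilp} and $x\in\Omega$ with $\theta(x)\ne0$. Then $\Gamma x$ is a union of blocks and satisfies the assumptions of Lemma \ref{lem:val}. In particular $k\ge\lambda(m)$.
\end{cor}
\begin{proof}
The function $u$ of \eqref{eq:u} is constant on blocks, is supported on $\Gamma x$, and satisfies
\begin{equation}\label{eq:pair}
\langle u,\theta\rangle=\theta(x)\prod_i(1-\psi(g_i))\neq0.
\end{equation}
So $\Gamma x$ contains a block, and therefore it is a union of blocks. As $\theta$ is constant on the block of $x$, the character $\psi$ is trivial on the stabilizer of this block.
\end{proof}

\section{The eventual paracanonical degree}\label{sec:degree}
We return to the situation of \S\ref{sec:fibres}. Recall that $t\le n$ is the number of simple factors of the largest abelian variety whose translates rule the Albanese image, and that $\nu$ is defined in \eqref{eq:nu}.

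\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of maximal Albanese dimension with $\chi(K_X)>0$, and let $\varphi\colon X\to Z$ be its eventual paracanonical map. Exactly one of the following holds:
\begin{itemize}
\item[(a)] $\chi(K_Z)=\chi(K_X)$. In this case $t\ge\nu(m_X)$ if $m_X$ is odd, and $t\ge\nu(m_X)+2$ if $m_X$ is even.
\item[(b)] $\chi(K_Z)=0$. In this case $t\ge\nu(m_X)$, and $\varphi$ factors through a double cover $Y\to Z$ with $\chi(K_Y)=\chi(K_X)$; in particular $m_X$ is even.
\end{itemize}
\end{thm}
\begin{proof}
Let $X\to Y\to Z$ be as in Proposition \ref{prop:fibres}; only the inequalities remain to be proved. We call {\em blocks} the fibres of $X\to Y$ contained in $\Omega$. Let $m$ be their size and $\Omega_Y$ the set of blocks. Thus $m_X=m$ in case (a), $m_X=2m$ in case (b), and the elements of $W$ are constant on blocks.

Let $\rho\subset W$ be any irreducible submodule. By Remark \ref{rem:span} there is a spanning family $D_1,\dots,D_k$ with $k\le t$ such that, for $N_i:=N_{D_i}$, we have $\rho\subset W(N_\bullet)\subset W$. Take $g_i,\Gamma,\psi,\theta,x$ as in Corollary \ref{cor:perm}. We obtain
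$$t\ge k\ge\lambda(m).$$
This settles case (a) for $m$ odd. It also settles case (b) for $m$ even, since then $\lambda(m)=\nu(2m)$.

Consider case (b) with $m$ odd. The support of the non-zero function $u\in W$ of \eqref{eq:u} is a union of fibres of $\varphi$, so the same is true of $\Gamma x$. Hence $|\Gamma|$ is even and, $\Gamma$ being nilpotent, one of its generators $g_i$ is a $2$-element. Lemma \ref{lem:val} (i) now gives $t\ge\lambda(m)+1=\nu(2m)$.

For case (a) with $m$ even we need $t>\lambda(m)$. So we assume that $m$ is even and $t=\lambda(m)$, and we show that case (b) holds. Note that now $k=t$ and $k_2=1+v_2(m)$. Let $N$ be the normal subgroup generated by all the $N_D$ with $D\in\cD$.
\smallskip

{\em Step 1: the $N$-orbits in $\Omega_Y$ have cardinality $\equiv2\pmod4$, and on one of them the level sets of $\theta$ have odd cardinality.}

Let $D\in\cD$, $h\in N_D$ and $y\in\Gamma x$, and suppose that $hy\notin\Gamma x$. By Remark \ref{rem:span} there is a set $I$ of at most $t-1$ indices such that $D$ and the $D_i$, $i\in I$, form a spanning family. For any ordering of $I$, the function
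$$\Bigl(\prod_{i\in I}(1-g_i)\Bigr)(1-h)\delta_y$$
lies in $W$, and its restriction to $\Gamma x$ is $\prod_{i\in I}(1-g_i)\delta_y$. The latter is therefore constant on blocks, and Lemma \ref{lem:val} (i) gives $t-1\ge\lambda(m)$, a contradiction.

So $\Gamma x$ is stable under $N$, that is, $\Gamma x=Nx$. All the $N$-orbits have the same size, and the first assertion follows from Lemma \ref{lem:val} (ii). The level sets of $\theta$ divide the image of $\Gamma x$ in $\Omega_Y$ into $|\psi(\Gamma)|$ parts of equal size. As $|\psi(\Gamma)|$ is even, this size is odd.
\smallskip

{\em Step 2: some normal subgroup $L$ of $G$ has orbits of size $2$ in $\Omega_Y$.}

Among the sequences $N'_\bullet$ of normal subgroups of $G$ with $N_i'\subset N_i$ and $W':=W(N'_\bullet)\neq0$, choose a minimal one. Since $W'\subset W$, the classes of points of $\Omega$ on which all the functions of $W'$ agree are unions of blocks. Their size $m'$ satisfies $\lambda(m')\le t=\lambda(m)$ by Corollary \ref{cor:perm}, so $m'=m$. Thus an element of $G$ that acts trivially on $W'$ acts trivially on $\Omega_Y$.

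By minimality, a normal subgroup of $G$ strictly contained in some $N_i'$ acts trivially on $W'$. So, if $\rho'\subset W'$ is irreducible, then $\rho'(N_i')$ is a minimal normal subgroup of $\rho'(G)$, and $N_i'\cap\ker\rho'$ acts trivially on $\Omega_Y$. Apply Corollary \ref{cor:perm} to $N'_\bullet$ and $\rho'$. Since $m$ is even, one of the primes $p_i$ of Lemma \ref{lem:nilp} equals $2$. By the choice of $p_i$, the group $\rho'(N_i')$ is then a $2$-group. Hence $L:=N_i'$ acts on $\Omega_Y$ as a non-trivial $2$-group. Its orbits all have the same size, which divides the size of the $N$-orbits. By Step 1 this size is $2$.
\smallskip

{\em Step 3: conclusion.} By Steps 1 and 2, $\theta$ is not $L$-invariant, so $\rho^L=0$. Step 1 applies to every irreducible $\rho\subset W$, hence $W^L=0$. So every function in $W$ takes opposite values at the two points of an $L$-orbit in $\Omega_Y$. By Proposition \ref{prop:fibres} we are in case (b).
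\end{proof}

\begin{cor}\label{cor:degrees}
Let $n\ge2$ and $m\ge1$. There exists a smooth projective $n$-dimensional variety $X$ of maximal Albanese dimension with $\chi(K_X)>0$ and $m_X=m$ if and only if $\nu(m)\le n$. More precisely, setting $r:=v_2(m)$:
\begin{itemize}
\item[(i)] if $r=0$, only case (a) is possible, and it occurs if and only if $n\ge\nu(m)$;
\item[(ii)] if $r\ge1$, case (b) occurs if and only if $n\ge\nu(m)$;
\item[(iii)] if $r=1$ or $r=2$, case (a) occurs if and only if $n\ge\nu(m)+2$;
\item[(iv)] if $r\ge3$, case (a) requires $n\ge\nu(m)+2$, and it occurs whenever $n\ge\nu(m)+\lceil\sqrt{2r}\,\rceil+3$.
\end{itemize}
\end{cor}
\begin{proof}
The necessary conditions follow from Theorem \ref{thm:main}. For existence we use the examples of \S\ref{sec:ex}. By the K\"unneth formula, the eventual paracanonical map of a product is the product of the maps of the factors; in particular case (a) is preserved by products. A curve of genus $\ge2$ has eventual degree $1$, so in case (a) we may raise the dimension freely.

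Example \ref{ex:prime} gives each odd prime power $p^e$ in dimension $\nu(p^e)$, and products of these varieties prove (i). Multiplying by one more factor, with degree $2$, $4$ or $2^r$, taken from Examples \ref{ex:two}, \ref{ex:prime} and \ref{ex:large} respectively, we get (iii) and (iv).

For (ii), if $n>r$ we take a variety of dimension $n-r$ with degree $m/2^r$ and apply Example \ref{ex:double} $r$ times. If $n=r$, then $m=2^n$, and we apply it $n-2$ times to the surface with $m_X=4$ of \cite[Ex.~5.4]{BPS2}.
\end{proof}

\begin{rem}
For $n\le4$ the complete lists of degrees are:
$$
\begin{array}{c|l|l}
n&\text{case (a)}&\text{case (b)}\\ \hline
2&1&2,\ 4\\
3&1,\ 2,\ 3&2,\ 4,\ 8\\
4&1,\ 2,\ 3,\ 4&2,\ 4,\ 6,\ 8,\ 16
\end{array}
$$
In particular the group $\Z_2^2$, which appears in \cite{Jiang} among the possibilities for threefolds in case (a), does not occur there.

In any dimension, case (a) with $m_X>1$ forces $t\ge3$. This may be compared with the result of \cite{CDJ} that the Albanese variety has at least three simple factors for varieties of general type and maximal Albanese dimension with $\chi=0$.
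\end{rem}

\section{The monodromy of the eventual paracanonical map}\label{sec:mono}
The same methods restrict the monodromy of $\varphi$. We keep the factorization $X\to Y\to Z$ of Proposition \ref{prop:fibres}.

\begin{thm}\label{thm:mono}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] The monodromy group of $\varphi$ has a transitive nilpotent subgroup. In particular, if $\varphi$ is Galois then its group is nilpotent.
\item[(ii)] If $X\to X_1\to X_2\to Y$ is a factorization such that $X_1\to X_2$ has degree $>1$ and primitive monodromy group, then this group is affine. Hence $\varphi$ is a composition of maps of prime power degree with affine monodromy.
\end{itemize}
Conversely, every primitive affine group is the monodromy group of an eventual paracanonical map in case (a).
\end{thm}

For (ii) we need one more fact on permutation modules.

\begin{lem}\label{lem:affine}
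Under the assumptions of Corollary \ref{cor:perm}, suppose that $m>1$ and that the stabilizer $G_\Delta$ of a block $\Delta$ acts primitively on $\Delta$. Then the group induced on $\Delta$ is affine.
\end{lem}
\begin{proof}
Take a counterexample with $|G|$ minimal and, subject to this, with $\sum|N_i|$ minimal. Then $G$ acts faithfully on $\Omega$. Let $R$ be the kernel of the action of $G$ on $W(N_\bullet)$.

We claim that a non-abelian minimal normal subgroup $L$ of $G$ is contained neither in $R$ nor in any $N_i$. Let $N'_\bullet$ consist of those $N_i$ that do not contain $L$; they centralize $L$. Put $W':=W(N'_\bullet)\supset W(N_\bullet)$, and note that $(1-h)W'\subset W(N_\bullet)$ for $h\in L$. Let $\rho\subset W'$ be irreducible. Lemma \ref{lem:nilp} and the computation \eqref{eq:pair} give a nilpotent group $\Gamma$ centralizing $L$, a function $u\in W'$ supported on an orbit $\Gamma x$, and $\theta\in\rho$ with $\langle u,\theta\rangle\ne0$.

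The group $L$ is perfect and permutes the $\Gamma$-orbits. The automorphism group of the $\Gamma$-set $\Gamma x$ is a subquotient of $\Gamma$, so it is nilpotent. If $L$ preserved $\Gamma x$ it would therefore fix $x$ and, being normal, all of $\Omega$, which is impossible. As $L$ has no subgroup of index $2$, there are $h,h'\in L$ such that $\Gamma x$, $h\Gamma x$ and $h'\Gamma x$ are distinct.

Now $u-hu$ is a non-zero element of $W(N_\bullet)$ whose average over $L$ is zero, so $L\not\subset R$. Moreover, $u-hu$ and $u-h'u$ are constant on blocks. A block that meets the support of $u$ is contained in the supports of both, hence in $\Gamma x$. It follows that $u$ belongs to the submodule $W''\subset W'$ of functions constant on blocks. Thus no irreducible submodule of $W'$ is orthogonal to $W''$, and so $W''=W'$. By minimality $N'_\bullet=N_\bullet$, and the claim is proved.

Suppose that $R=1$. Then each $N_i$ is a minimal normal subgroup of $G$, since any smaller non-trivial normal subgroup could replace it. By the claim, the $N_i$ generate an abelian normal subgroup $N$. By Corollary \ref{cor:perm} the $N$-orbits are unions of blocks, so $N\cap G_\Delta$ is transitive on $\Delta$. Hence the induced group is affine, a contradiction.

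So $R$ contains a minimal normal subgroup $L$ of $G$, which is abelian by the claim. The induced group is not affine, so $L\cap G_\Delta$ acts trivially on $\Delta$. Hence $\Delta$ maps bijectively onto a block of $\Omega/L$, with stabilizer $G_\Delta L/L$ and with the same induced group. Since $W(N_\bullet)\subset\C^{\Omega/L}$, the group $G/L$ gives a smaller counterexample.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:mono}]
Take $N_\bullet$, $\Gamma$ and $x$ as at the beginning of the proof of Theorem \ref{thm:main}. The orbit $\Gamma x$ supports a non-zero element of $W$, so it is a union of fibres of $\varphi$. The stabilizer in $\Gamma$ of one of these fibres is then transitive on it, which proves (i).

For (ii), let $G_1\subset G_2\subset G_Y$ correspond to $X_1$ and $X_2$. We have $0\neq W(N_\bullet)\subset\C^{G/G_2}$, so Lemma \ref{lem:affine} applies to $G/G_1$, with the fibres over $G/G_2$ as blocks. The second sentence follows because $\deg(Y\to Z)\le2$.

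The converse is given by Example \ref{ex:two} in degree $2$, and by Example \ref{ex:affine} in all other degrees.
\end{proof}

\section{Examples and open questions}\label{sec:ex}
We now construct the varieties used above. Several of them are quotients of products of curves, in the manner of \cite[Ex.~1.13]{EL}. We claim no novelty for those of dimension $\le3$, the range treated in \cite{BPS2} and \cite{Jiang}.

Throughout, $E$ is an elliptic curve and $w\in\C(E)$ is a function of degree $2$ with simple zeros and poles. As in \cite[Lem.~5.1]{BPS2}, a cover $X\to A$ of an abelian variety is the Albanese map as soon as $q(X)=\dim A$ and it has no non-trivial \'etale subcover.

Suppose that the Albanese map is Galois with abelian group $G$, and let $S\ne\emptyset$ be the set of positive characters in the character group $G^*$, written additively. Let $\langle S-S\rangle$ be the subgroup generated by their differences. By Proposition \ref{prop:fibres},
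\begin{equation}\label{eq:abelian}
m_X=[G^*:\langle S-S\rangle],\quad\text{and (a) holds if and only if }S\subset\langle S-S\rangle.
\end{equation}

\begin{lem}\label{lem:code}
Let $Q$ be a finite abelian group with $|Q|\ge3$. Let $\cC\subset Q^s$, $s\ge1$, be a subgroup such that every non-zero element of $Q$ appears among the coordinates of every non-zero element of $\cC$. Then there is a variety $X$ of dimension $s+1$ in case (a) with $m_X=|\cC|$.
\end{lem}
\begin{proof}
Choose an abelian cover $\Sigma\to E$ with character group $Q$, such that all the non-trivial characters are ramified. Set
$$\Lambda:=\{(b,b+c_1,\dots,b+c_s) : b\in Q,\ c\in\cC\}\subset Q^{s+1},$$
and let $X$ be a smooth model of $\Sigma^{s+1}/\Lambda^\perp$. Then $X\to E^{s+1}$ has character group $\Lambda$ and no non-trivial \'etale subcover. Every non-zero element of $\Lambda$ has at least two non-zero coordinates, so $q(X)=s+1$ by the K\"unneth formula. Hence $X\to E^{s+1}$ is the Albanese map.

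A character is positive if and only if none of its coordinates is zero. By the assumption on $\cC$, this means $b\ne0$ and $c=0$. Since $|Q|\ge3$, the differences of the non-zero elements generate $Q$, and we conclude by \eqref{eq:abelian}.
\end{proof}

\begin{ex}[Odd prime powers, and $m_X=4$ in case (a)]\label{ex:prime}
Take $Q=\F_q$ with $q\ge3$, and let $\cC$ consist of the vectors $(\xi y_i)_{\xi\in\F_q^*,\,1\le i\le e}$, for $y\in\F_q^e$. Lemma \ref{lem:code} gives case (a) with $m_X=q^e$ in dimension $1+e(q-1)$. For $q=p$ an odd prime, this dimension is $\nu(p^e)$. For $q=4$ and $e=1$, it is $4=\nu(4)+2$.
\end{ex}

\begin{ex}[A threefold with $m_X=2$ in case (a)]\label{ex:two}
Let $z_1,z_2,z_3$ be the coordinates of $E^3$ and put $z_4=0$. Choose general points $b_{ij}\in E$, for $1\le i<j\le4$. The cycles modulo $2$ of the complete graph on $\{1,2,3,4\}$ form a group $\Z_2^3$, whose non-zero elements are four triangles and three quadrilaterals. Let $X\to E^3$ be the cover obtained by adjoining, for each cycle $\gamma$, a square root of
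$$\prod_{ij\in\gamma}w(z_i-z_j-b_{ij}).$$
The branch divisor has normal crossings, so the corresponding normal finite cover has quotient singularities. Hence $q(X)=3+\sum_{\gamma\ne0}h^1(L_\gamma^{-1})$, where $2L_\gamma$ is the class of the branch divisor of the double cover given by $\gamma$. Each $L_\gamma$ is nef of numerical dimension $\ge2$, so $h^1(L_\gamma^{-1})=0$. All these double covers are ramified, so $X\to E^3$ is the Albanese map.

A cycle is positive if and only if its edges connect all four vertices. So $S$ consists of the quadrilaterals, which are the non-zero elements of a subgroup of index $2$. By \eqref{eq:abelian} we are in case (a) with $m_X=2$.
\end{ex}

\begin{ex}[Large powers of $2$ in case (a)]\label{ex:large}
We use a linear version of a chaining construction of Gargano, K\"orner and Vaccaro \cite{GKV}. Fix $r\ge1$ and set $\ell:=\lceil\sqrt{2r}\,\rceil+1$, $s:=\ell(\ell+1)/2$ and $Q:=\F_2^2$. We write an element of $Q^s$ as a sequence of pairs $(f_j,g_j)$, $1\le j\le\ell$, of polynomials in $\F_2[z]$ of degree $<j$. Its coordinates are the pairs of coefficients of a given power of $z$ in $f_j$ and $g_j$, listed by increasing $j$. Put $f_0=g_0=f_{\ell+1}=g_{\ell+1}=0$ and impose
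$$f_j+zg_j=f_{j+1}+g_{j+1},\qquad 0\le j\le\ell.$$
These are $s+\ell+1$ linear conditions on $2s$ unknowns. So the solutions form a space of dimension at least $s-\ell-1=(\ell+1)(\ell-2)/2\ge r$.

Consider a non-zero solution. Its first non-zero pair satisfies $f_j=g_j$, so its first non-zero coordinate is $(1,1)$. Its last non-zero pair satisfies $f_j=zg_j$. There the lowest term of $g_j$ gives a coordinate $(0,1)$, and the highest term of $f_j$ gives a coordinate $(1,0)$.

Since the first non-zero coordinate is always $(1,1)$, requiring the first $e$ coordinates to vanish lowers the dimension by at most $e$. We do this for $e=s-\ell-1-r$, erase these coordinates, and pass to a subspace of dimension $r$. The result is a subgroup of $Q^{r+\ell+1}$ of order $2^r$ to which Lemma \ref{lem:code} applies. Thus case (a) occurs with $m_X=2^r$ in dimension $r+\lceil\sqrt{2r}\,\rceil+3$.
\end{ex}

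\begin{ex}[Doubling the degree]\label{ex:double}
This is a variant of \cite[Ex.~5.4]{BPS2}. Let $X'$ be a positive-dimensional variety of maximal Albanese dimension with $\chi(K_{X'})>0$ and eventual paracanonical image $Z'$. Take $\eta\in\Pic^0(X')$ of order $2$, an ample line bundle $M$ on $E$ and a reduced divisor $D\in|2M|$. Let $X$ be the double cover of $X'\times E$ defined by $\eta\boxtimes M$ and branched on $X'\times D$. We have $h^1((\eta\boxtimes M)^{-1})=0$, so $\Alb(X)=\Alb(X')\times E$. For $d$ even and $\alpha=\alpha'\boxtimes\alpha''$ general,
$$H^0(K_{X^{(d)}}\otimes\alpha)=H^0(K_{X'^{(d)}}\otimes\alpha')\otimes H^0(\mu_d^*M\otimes\alpha'').$$
So $\varphi$ is the composition $X\to X'\times E\to Z'\times E$. We are in case (b), with $m_X=2m_{X'}$.
\end{ex}

\begin{ex}[Primitive affine groups]\label{ex:affine}
Let $P=\F_p^e$ with $|P|\ge3$, and let $G_0\subset\GL(P)$ be irreducible. Take a $G_0$-cover of curves $\wt C\to C$ with $g(C)\ge2$, and a general very ample curve $D\subset E\times\wt C$. Choose a rational function on $E\times\wt C$ with order $1$ along $D$ and order $0$ along $gD$ for $1\ne g\in G_0$. The $p$-th roots of its conjugates define a cover of $E\times C$ with group $\F_p[G_0]\rtimes G_0$. Since $P$ is a quotient of $\F_p[G_0]$, we obtain a cover $\Sigma\to E\times C$ with group $P\rtimes G_0$ and $\Sigma/P=E\times\wt C$. Every non-trivial character of $P$ ramifies along a conjugate of $D$.

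Fix a line $l_0\subset\F_p^{e+1}$ and let $\cL$ be the set of the other lines. A choice of generators of these lines gives a surjection $P^{\cL}\to\Omega:=P\otimes\F_p^{e+1}$. Form the fibre product over $\wt C$ of copies of $\Sigma$ indexed by $\cL$, and let $\wh X$ be a model of its quotient by the kernel of this surjection. Then $\wh X\to E^{\cL}\times C$ has group $\Omega\rtimes G_0$. Let $X$ be a model of $\wh X/G_0$.

The characters of $\Omega$ are the linear maps $\xi\colon\F_p^{e+1}\to P^*$. A non-zero $\xi$ is non-zero on at least $p^e-1\ge2$ lines of $\cL$. As in Lemma \ref{lem:code}, the general fibre of $X\to C$ therefore has Albanese variety $E^{\cL}$. Hence $\Alb(X)=E^{\cL}\times J(C)$ and $T=E^{\cL}$.

Every branch divisor in $\cD$ is pulled back from $E\times C$ by the $l$-th projection, for some $l\in\cL$. For fixed $l$, the inertia groups of these divisors generate $P\otimes l$. So $W$ is spanned by the $\xi$ that vanish on no line of $\cL$. Since $\ker\xi\ne0$, these are the isomorphisms $\F_p^{e+1}/l_0\to P^*$. Their differences span a non-zero subspace of $\Hom(\F_p^{e+1}/l_0,P^*)$, stable under $\GL_e(\F_p)\times\GL_e(\F_p)$, hence the whole space. By Proposition \ref{prop:fibres} we are in case (a), and the fibres of $\varphi$ are the cosets of $P\otimes l_0$. So the monodromy group of $\varphi$ is $P\rtimes G_0$. In particular it need not be solvable.
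\end{ex}

\begin{ex}[A non-abelian Galois group]\label{ex:dihedral}
On $E^5$ put $w_i:=w(z_i)$ and $\tau:=(w_1-w_3)/(w_1-w_2)$. Let $X\to E^5$ be given by
$$\sqrt\tau,\quad\sqrt{1-\tau},\quad\sqrt{(1+\sqrt\tau)\,w_4},\quad\sqrt{(w_1-w_2)w_4w_5}.$$
The first three roots generate an extension whose group is the dihedral group $D_4$ of order $8$, and the whole cover has group $D_4\times\Z_2$. All its non-trivial characters are ramified.

To compute $q(X)$, adjoin $\sqrt{w_4}$ and $\sqrt{w_5}$. This presents $X$ birationally as the quotient of the product of a threefold and two curves by a diagonal action of $\Z_2^2$. The quotients of the three factors are $X_1$, $E$ and $E$, where $X_1\to E^3$ is given by $\sqrt\tau$ and $\sqrt{1-\tau}$. The intermediate double covers of $X_1\to E^3$ are given by the functions $(w_i-w_k)(w_j-w_k)$, with $\{i,j,k\}=\{1,2,3\}$. Each is fibred over the $k$-th factor in surfaces of irregularity $2$, so it has irregularity $3$. Hence $q(X_1)=3$ and $q(X)=5$, and $X\to E^5$ is the Albanese map.

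The covers defined by the two $2$-dimensional representations do not involve $z_5$ and $z_4$ respectively, so these representations are not positive. Every character also misses a variable, except the one given by $(w_1-w_2)(w_1-w_3)(w_2-w_3)w_4w_5$, which is positive. So $W$ is spanned by a single function with values $\pm1$. Therefore $\varphi$ is the Albanese map, and it is Galois with group $D_4\times\Z_2$.
\end{ex}

\begin{qst}
Let $n(r)$ be the least dimension in which case (a) occurs with $m_X=2^r$, for $r\geq 1$. By Corollary \ref{cor:degrees}, we have $2\le n(r)-r\le\lceil\sqrt{2r}\,\rceil+3$, and the lower bound is attained for $r\le2$. Is $n(r)-r$ unbounded?
\end{qst}

\begin{qst}
Example \ref{ex:dihedral} shows that ``nilpotent'' cannot be replaced by ``abelian'' in Theorem \ref{thm:mono} (i). Which nilpotent groups are Galois groups of eventual paracanonical maps?
\end{qst}

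\begin{thebibliography}{BPS2}

\bibitem[BPS1]{BPS1} M.~\'A. Barja, R. Pardini, L. Stoppino, {\em Linear systems on irregular varieties}, J. Inst. Math. Jussieu {\bf 19} (2020), 2087--2125.

\bibitem[BPS2]{BPS2} M.~\'A. Barja, R. Pardini, L. Stoppino, {\em The eventual paracanonical map of a variety of maximal Albanese dimension}, Algebr. Geom. {\bf 6} (2019), 302--311. Numbering as in arXiv:1606.03301.

\bibitem[CDJ]{CDJ} J.~A. Chen, O. Debarre, Z. Jiang, {\em Varieties with vanishing holomorphic Euler characteristic}, J. Reine Angew. Math. {\bf 691} (2014), 203--227.

\bibitem[CJ]{CJ} J.~A. Chen, Z. Jiang, {\em Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. {\bf 736} (2018), 225--253.

\bibitem[De]{De} O. Debarre, {\em On coverings of simple abelian varieties}, Bull. Soc. Math. France {\bf 134} (2006), 253--260.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, {\em Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. {\bf 10} (1997), 243--258.

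\bibitem[GKV]{GKV} L. Gargano, J. K\"orner, U. Vaccaro, {\em Capacities: from information theory to extremal set theory}, J. Combin. Theory Ser. A {\bf 68} (1994), 296--316.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, {\em Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

\bibitem[Ji]{Jiang} Z. Jiang, {\em Some results on the eventual paracanonical maps}, arXiv:1611.07141.

\bibitem[KW]{KW} T. Kr\"amer, R. Weissauer, {\em Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. {\bf 24} (2015), 531--568.

\bibitem[LS]{LS} G. Lettl, Z.-W. Sun, {\em On covers of abelian groups by cosets}, Acta Arith. {\bf 131} (2008), 341--350.

\bibitem[PP]{PP} G. Pareschi, M. Popa, {\em Regularity on abelian varieties I}, J. Amer. Math. Soc. {\bf 16} (2003), 285--302.

\bibitem[Sch]{Sch} C. Schnell, {\em Holonomic D-modules on abelian varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 121} (2015), 1--55.

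\end{thebibliography}

\end{document}
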